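\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cC}{\mathcal{C}}

\title[Positivity for complete intersections in flag varieties]{On the positivity of mirror maps and quantum Chevalley coefficients for complete intersections in flag varieties}
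\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mirror map of every Calabi--Yau complete intersection in a flag variety $G/P$ has non-negative Taylor coefficients. There is no restriction on the Lie type, the dimension or the number of parameters. Earlier positivity theorems concerned one-parameter hypergeometric families. We also prove that the two-point genus-zero Gromov--Witten invariants of Fano complete intersections in $G/P$, with Schubert classes inserted, are non-negative. An example shows that this fails when more marked points are allowed. Both results come from one formula without minus signs for the quantum Lefschetz transformation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mirror symmetry background}\label{sec:background}

We begin with an example. Seven general Pl\"ucker hyperplanes cut out a Calabi--Yau threefold $Y$ in the Grassmannian $\Gr(2,7)$. Its mirror family was proposed by R\o dland \cite{Rod} and by Batyrev--Ciocan-Fontanine--Kim--van Straten \cite{BCKS98}. The family depends on a parameter $q$, and near $q=0$ it has a holomorphic period $\phi_0$ and a logarithmic period $\phi_0\log q+\phi_1$. The genus-zero Gromov--Witten invariants of $Y$ are read off from the periods after the change of variable
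\[
Q(q)=q\cdot\exp(\phi_1/\phi_0),
\]
which is called the mirror map.

By \cite{BCK}, the two periods can be computed as follows. Put $H=x_1+x_2$. Then $\phi_0$ and $\phi_1H$ are the terms of degree $0$ and $1$ in $x_1,x_2$ of
\begin{equation}\label{eq:HV}
\sum_{d_1,d_2\ge0}(-q)^{d_1+d_2}\cdot\frac{x_1-x_2+d_1-d_2}{x_1-x_2}\cdot
\frac{\prod_{k=1}^{d_1+d_2}(H+k)^7}{\prod_{k=1}^{d_1}(x_1+k)^7\prod_{k=1}^{d_2}(x_2+k)^7}.
\end{equation}
The summands have both signs, and dividing by $\phi_0=1+5q+109q^2+3317q^3+\cdots$ introduces further subtractions. Nevertheless one finds
\begin{equation}\label{eq:numbers}
\frac{\phi_1}{\phi_0}=14q+287q^2+\frac{26222}{3}q^3+\cdots,\qquad
Q=q+14q^2+385q^3+13216q^4+\cdots.
\end{equation}

The mirror map of the quintic threefold shows the same pattern of positive coefficients, and there the pattern is a theorem of Krattenthaler--Rivoal \cite{KR}. Their proof uses the expression of the coefficients of $\phi_0$ as ratios of factorials. Mirror symmetry extends to complete intersections in arbitrary flag varieties \cite{BCKS98,BCKS00,Kim,Miu}, where the periods usually have no such expression and may depend on several parameters. The problem we solve is whether the mirror map remains positive in this generality.

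\subsection{The theorems}

Let $X=G/P$, where $G$ is a complex semisimple group and $P$ is a parabolic subgroup. Let $H_1,\dots,H_\rho$ be the classes of the Schubert divisors, and $l_1,\dots,l_\rho$ the dual basis of Schubert curves. The nef divisor classes are the non-negative combinations of the $H_j$. The effective curve classes are the sums $\beta=\sum d_jl_j$ with integers $d_j\ge0$, and we write $q^\beta=\prod q_j^{d_j}$. All curve classes below are effective.

The small $J$-function of $X$ is $\sum_\beta q^\beta J_\beta$, where $J_0=1$ and
\[
J_\beta=\ev_*\left(\frac{1}{z(z-\psi)}\right),\qquad \ev\colon\Mb_{0,1}(X,\beta)\to X,
\]
for $\beta\ne0$. Let $L_1,\dots,L_c$ be nef line bundles on $X$, which we identify with their first Chern classes. The $I$-function of the corresponding complete intersection is
\begin{equation}\label{eq:I}
I=\sum_\beta q^\beta J_\beta\prod_{i=1}^c\prod_{k=1}^{L_i\cdot\beta}(L_i+kz).
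\end{equation}
We call the data \emph{Calabi--Yau} if $\sum L_i=c_1(X)$, and \emph{Fano} if $c_1(X)-\sum L_i$ is ample. In the Calabi--Yau case homogeneity gives
\[
I=\phi_0(q)+z^{-1}\sum_{j=1}^\rho\phi_j(q)H_j+O(z^{-2}).
\]
The \emph{mirror map} has components $Q_j=q_j\exp(\phi_j/\phi_0)$. It is the change of variables in Kim's mirror theorem \cite{Kim}.

\begin{mainthm}\label{thm:A}
For all Calabi--Yau data, the power series $\phi_0$ and $\phi_1/\phi_0,\dots,\phi_\rho/\phi_0$ have non-negative coefficients. In particular, so does every component of the mirror map.
\end{mainthm}

\begin{cor}\label{cor:A}
Consider Calabi--Yau data.
\begin{enumerate}
\item The series $\phi_j/\phi_0$ and $Q_j$ converge absolutely wherever $\phi_j$ does.
\item Suppose that $\rho=1$, that all $L_i$ are ample, and that $c\le\dim X$. Write $\phi_1/\phi_0=\sum_{d\ge1}t_dq^d/d$. Then
\[
t_1>0\qquad\text{and}\qquad t_{d+e}\ge t_d\,t_e\quad\text{for all }d,e\ge1.
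\]
Hence every $t_d$ is strictly positive.
\end{enumerate}
\end{cor}

\begin{example}
For $X=\Gr(2,7)$ and $L_1=\dots=L_7=H$, all further coefficients of the two series in \eqref{eq:numbers} are positive. Theorem \ref{thm:A} applies equally to the other complete intersections in Grassmannians and partial flag manifolds of \cite{BCKS98,BCKS00}. It also applies to every Calabi--Yau complete intersection in a product of projective spaces, with one parameter for each factor.
\end{example}

\begin{rmk}\label{rmk:shift}
We prove Theorem \ref{thm:A} in a slightly more general form. The factor $L_i+kz$ in \eqref{eq:I} may be replaced by $L_i+(k-\epsilon_i)z$, for any real numbers $\epsilon_i\in[0,1)$. For $X=\PP^{n-1}$ this covers the hypergeometric series $\sum_d(a_1)_d\cdots(a_n)_d\,q^d/d!^n$ with all $a_i\in(0,1]$.
\end{rmk}

Our second result concerns the Fano case. Let $Y\subset X$ be the zero locus of a transverse section of $\bigoplus L_i$. For classes $\sigma_1,\dots,\sigma_n$ on $X$, let $\langle\sigma_1,\dots,\sigma_n\rangle^Y_\beta$ be the genus-zero Gromov--Witten invariant of their restrictions to $Y$, summed over the curve classes on $Y$ that push forward to $\beta$.

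\begin{mainthm}\label{thm:B}
For all Fano data, all Schubert classes $\sigma,\sigma'$ and all $\beta\neq0$, we have $\langle\sigma,\sigma'\rangle^Y_\beta\ge0$.
\end{mainthm}

By the divisor equation, this says that $\int_Y(H_j\star\sigma)\cup\sigma'$ is a polynomial in $q$ with non-negative coefficients, where $\star$ is the small quantum product of $Y$. Thus the positivity of the quantum Chevalley formula passes from $X$ to $Y$. The restriction on the number of marked points cannot simply be dropped.

\begin{example}\label{eg:negative}
Let $Y\subset\PP^2\times\PP^3$ be a smooth divisor of bidegree $(1,1)$. Let $\beta=(3,0)$, and let $\sigma$ be pulled back from the class of a point of $\PP^2$. We claim that the seven-point invariant is
\[
\langle\sigma,\sigma,\sigma,\sigma,\sigma,\sigma,\sigma\rangle^Y_\beta=-6.
\]
Let $\pi$ be the universal curve over $\Mb_{0,0}(\PP^2,3)$, with relative dualizing class $\omega$, and let $h$ be the pullback of $\mathcal O(1)$ to it. The bundle $E=\pi_*h$ has rank $4$. The virtual class of $Y$ pushes forward to the Euler class of $E\boxtimes\mathcal O(1)$ on $\Mb_{0,0}(\PP^2,3)\times\PP^3$. Integrating over $\PP^3$ shows that the invariant is $\int c_1(E)\cdot\mathcal H^7$, where $\mathcal H=\pi_*(h^2)$ is the divisor of curves through a point. Grothendieck--Riemann--Roch gives $c_1(E)=\frac12\pi_*(h^2-h\omega)=\mathcal H-\frac12\mathcal T$, where $\mathcal T=\pi_*(h^2+h\omega)$ is the divisor of curves tangent to a line. The characteristic numbers of rational plane cubics are $\mathcal H^8=12$ and $\mathcal H^7\mathcal T=36$ (see \cite{Pan}), so the invariant is $12-18$.
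\end{example}

\subsection{Previously known cases of Theorems \ref{thm:A} and \ref{thm:B}}

Krattenthaler--Rivoal \cite{KR} proved positivity for a class of one-parameter hypergeometric mirror maps, which includes Theorem \ref{thm:A} for $X=\PP^{n-1}$. They use Kaluza's theorem \cite{Kal} on the reciprocal of a series with log-convex coefficients. Bleau--Sheridan \cite{BS} extended that argument to further one-parameter series attached to toric data, and stated a positivity conjecture for toric data with several parameters. We are not aware of an earlier proof of Theorem \ref{thm:A} for the threefold of Section \ref{sec:background}, nor of a general result for any class of flag varieties other than projective spaces.

When $c=0$, Theorem \ref{thm:B} follows from Kleiman transversality, and the invariants are given by the quantum Chevalley formula \cite{FW}. That argument needs a transitive group action, which $Y$ usually lacks. For hypersurfaces in projective space, Collino--Jinzenji \cite{CJ} and Jinzenji \cite{Jin02} found a recursion with positive coefficients that lowers the dimension of the ambient space by one. It computes the two-point invariants in index at least two, and the mirror map in index zero. This is the closest precedent for our method. Closed formulae for the two-point invariants of complete intersections in projective space, which do involve signs, are given in \cite{PZ}.

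Ciocan-Fontanine--Kim \cite{CK} expressed the mirror maps of a large class of GIT quotients through two-pointed quasimap invariants, and Jinzenji \cite{Jin13} had earlier done so in toric examples. These invariants are virtual counts, so their sign is not evident. The classes $u_{L,t}$ of Section \ref{sec:translation} are modelled on the tautological divisor classes of Jinzenji's toric moduli spaces. We define them directly on spaces of stable maps, using the divisor relations of Lee--Pandharipande \cite{LP}. This makes sense for every $G/P$ and every nef line bundle, and it reduces both theorems to Kleiman transversality on $X$.

\begin{question}
Are the genus-zero Gromov--Witten invariants of every Calabi--Yau threefold complete intersection in $G/P$ non-negative? Our method does not decide this. It controls expansions in the variables $q_j$, and passing to the variables $Q_j$ brings minus signs back. We also do not know whether Theorem \ref{thm:B} holds with three marked points.
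\end{question}

\section{Translating the problem to two-pointed stable maps}\label{sec:translation}

\subsection{Correspondences and boundary divisors}

Let $V=H^*(X;\R)$, graded by complex codimension. Let $V_+\subset V$ be the cone of non-negative combinations of Schubert classes. We call an endomorphism of $V$ \emph{positive} if it preserves $V_+$. Sums and composites of positive endomorphisms are positive. Multiplication by an element of $V_+$ is positive, and we denote it by the same letter as the element.

For $\beta\ne0$ put $\Mb_\beta=\Mb_{0,2}(X,\beta)$. This is a smooth proper Deligne--Mumford stack of dimension $\dim X+c_1(X)\cdot\beta-1$, and its boundary has normal crossings \cite{FP}. It carries evaluation maps $\ev_1,\ev_2$ and cotangent classes $\psi_1,\psi_2$. A cohomology class $m$ on $\Mb_\beta$ defines an endomorphism
\[
[m]_\beta\colon V\to V,\qquad \sigma\mapsto\ev_{1*}(m\cdot\ev_2^*\sigma).
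\]
It raises degrees by $\deg m+1-c_1(X)\cdot\beta$. The dual basis of the Schubert basis consists of Schubert classes. So the matrix entries of $[1]_\beta$ are two-point invariants of $X$ with Schubert insertions, and by Kleiman transversality \cite[Lemma 14]{FP},
\begin{equation}\label{eq:Kleiman}
[1]_\beta\text{ is positive.}
\end{equation}

Suppose that $\beta=\alpha+\gamma$ with $\alpha,\gamma\ne0$. Gluing the second point of a map of class $\alpha$ to the first point of a map of class $\gamma$ defines
\[
\iota=\iota_{\alpha,\gamma}\colon\Mb_\alpha\times_X\Mb_\gamma\to\Mb_\beta.
\]
We write $D_{\alpha,\gamma}=\iota_*1$ for the resulting boundary divisor. Sums involving $D_{\alpha,\gamma}$ always run over all such ordered decompositions of $\beta$. We write $m'\boxtimes m''$ for the product of classes pulled back from the two factors. Base change and the projection formula give the splitting rule
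\begin{equation}\label{eq:split}
\iota^*m=m'\boxtimes m''\quad\Longrightarrow\quad[m\cdot D_{\alpha,\gamma}]_\beta=[m']_\alpha\circ[m'']_\gamma.
\end{equation}

Consider the nodes of a stable map that separate the two marked points. They are linearly ordered, starting from the first marked point. By stability, the part of the curve between two of them has non-zero class. So at most one of them has type $(\alpha,\gamma)$, and $\iota$ is a closed embedding. Its normal bundle is the tensor product of the two tangent lines at the node. With superscripts indicating the factor, we therefore have $\iota^*\psi_1=\psi_1^\alpha$ and
\begin{equation}\label{eq:pullback}
\iota^*D_{\alpha',\gamma'}=
\begin{cases}
D^\alpha_{\alpha',\alpha-\alpha'}&\text{if $\alpha-\alpha'$ is effective and non-zero,}\\
-\psi_2^\alpha-\psi_1^\gamma&\text{if $\alpha'=\alpha$,}\\
D^\gamma_{\alpha'-\alpha,\gamma'}&\text{if $\alpha'-\alpha$ is effective and non-zero,}\\
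0&\text{otherwise.}
\end{cases}
\end{equation}

We need two relations among divisors.

\begin{thm}[Lee--Pandharipande, Theorem 1 and Corollary 1 of \cite{LP}]
For every line bundle $L$ on $X$, the following hold on $\Mb_\beta$:
\begin{align}
\ev_2^*L&=\ev_1^*L+(L\cdot\beta)\,\psi_1-\sum(L\cdot\gamma)\,D_{\alpha,\gamma},\label{eq:LP1}\\
\psi_1+\psi_2&=\sum D_{\alpha,\gamma}.\label{eq:LP2}
\end{align}
\end{thm}

\subsection{The classes $u_{L,t}$}

Let $L$ be a nef line bundle, and let $t$ be a real number with $0<t\le L\cdot\beta$. Writing $s_+=\max(s,0)$, we define a divisor class on $\Mb_\beta$ by
\begin{equation}\label{eq:u}
u_{L,t}=\ev_1^*L+t\,\psi_1-\sum(t-L\cdot\alpha)_+\,D_{\alpha,\gamma}.
\end{equation}
By \eqref{eq:LP1}, it equals $\ev_2^*L$ when $t=L\cdot\beta$. One can think of $u_{L,t}$ as $L$ evaluated at a point that travels from the first marking to the second and has covered $L$-degree $t$. The next lemma makes this precise.

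\begin{lem}\label{lem:restrict}
Let $\iota=\iota_{\alpha,\gamma}$ and $a=L\cdot\alpha$. Then
\[
\iota^*u_{L,t}=
\begin{cases}
u_{L,t}\boxtimes1&\text{if }t\le a,\\
1\boxtimes u_{L,t-a}&\text{if }t>a.
\end{cases}
\]
\end{lem}

\begin{proof}
By \eqref{eq:pullback},
\begin{multline*}
\iota^*u_{L,t}=(\ev_1^\alpha)^*L+t\,\psi_1^\alpha-\sum_{\alpha'+\alpha''=\alpha}(t-L\cdot\alpha')_+D^\alpha_{\alpha',\alpha''}\\
+(t-a)_+(\psi_2^\alpha+\psi_1^\gamma)-\sum_{\gamma'+\gamma''=\gamma}(t-a-L\cdot\gamma')_+D^\gamma_{\gamma',\gamma''}.
\end{multline*}
If $t\le a$, the second line vanishes because $L$ is nef, and the first line is $u_{L,t}\boxtimes1$.

If $t>a$, then $(t-L\cdot\alpha')_+=(t-a)+L\cdot\alpha''$. The terms pulled back from $\Mb_\alpha$ then add up to
\[
\Big((\ev_1^\alpha)^*L+a\psi_1^\alpha-\sum(L\cdot\alpha'')D^\alpha_{\alpha',\alpha''}\Big)
+(t-a)\Big(\psi_1^\alpha+\psi_2^\alpha-\sum D^\alpha_{\alpha',\alpha''}\Big).
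\]
The second bracket is zero by \eqref{eq:LP2}. The first is $(\ev_2^\alpha)^*L$ by \eqref{eq:LP1}, and this equals $(\ev_1^\gamma)^*L$ on the fibre product. Adding the remaining terms gives $1\boxtimes u_{L,t-a}$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $d=L\cdot\beta$. Then
\[
u_{L,t}=\Big(1-\frac td\Big)\ev_1^*L+\frac td\,\ev_2^*L+\sum g_d(t,L\cdot\alpha)\,D_{\alpha,\gamma},
\qquad g_d(t,a)=\min(t,a)-\frac{ta}{d}.
\]
All coefficients on the right are non-negative.
\end{lem}

\begin{proof}
Solve \eqref{eq:LP1} for $\psi_1$ and substitute in \eqref{eq:u}. With $a=L\cdot\alpha$, the coefficient of $D_{\alpha,\gamma}$ becomes $t(d-a)/d-(t-a)_+=g_d(t,a)$. Since $t$ and $a$ lie in $[0,d]$, we have $ta/d\le\min(t,a)$.
\end{proof}

A \emph{monomial} on $\Mb_\beta$ is a finite product of classes $u_{L,t}$. The nef line bundle $L$ and the number $t$ may vary from factor to factor, and the empty product is allowed.

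\begin{prop}\label{prop:positive}
For every $\beta\neq0$ and every monomial $m$ on $\Mb_\beta$, the endomorphism $[m]_\beta$ is positive.
\end{prop}

\begin{proof}
We use induction on the number of factors, for all $\beta$ at once. The empty product is covered by \eqref{eq:Kleiman}. Let $m=u_{L,t}\cdot n$, where $n$ is a monomial, and let $d=L\cdot\beta$. By Lemma \ref{lem:restrict} we have $\iota_{\alpha,\gamma}^*n=n'_\alpha\boxtimes n''_\gamma$, where $n'_\alpha$ and $n''_\gamma$ are monomials with no more factors than $n$. Lemma \ref{lem:convex} and \eqref{eq:split} give
\begin{equation}\label{eq:recursion}
[m]_\beta=\Big(1-\frac td\Big)L\circ[n]_\beta+\frac td\,[n]_\beta\circ L+\sum g_d(t,L\cdot\alpha)\,[n'_\alpha]_\alpha\circ[n''_\gamma]_\gamma.
\end{equation}
Every term on the right is positive by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

\subsection{Reduction to a factorization}

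A \emph{multiplicative system} is a collection $m=(m_\beta)_{\beta\ne0}$ of monomials such that $\iota_{\alpha,\gamma}^*m_\beta=m_\alpha\boxtimes m_\gamma$ for all decompositions $\beta=\alpha+\gamma$. We attach to it the series of endomorphisms
\[
W^m=\sum_{\beta\ne0}q^\beta[m_\beta]_\beta,\qquad
S^m=1+\sum_{\beta\ne0}q^\beta\Big[\frac{m_\beta}{z-\psi_1}\Big]_\beta=1+z^{-1}W^m+O(z^{-2}).
\]
We write $S^m_\beta$ for the coefficient of $q^\beta$ in $S^m$. It is a polynomial in $z^{-1}$, so $S^m$ acts invertibly on $V[z,z^{-1}][[q]]$. For the system $m_\beta=1$ we write simply $S$. The string equation shows that $S(1)=\sum q^\beta J_\beta$.

Fix $\epsilon_1,\dots,\epsilon_c\in[0,1)$ as in Remark \ref{rmk:shift}. The geometric case is $\epsilon_i=0$. For a nef line bundle $L$ and $\epsilon\in[0,1)$, define an operator on $V[z,z^{-1}][[q]]$ by
\[
\Gamma_{L,\epsilon}\Big(\sum q^\beta v_\beta\Big)=\sum q^\beta\prod_{k=1}^{L\cdot\beta}\big(L+(k-\epsilon)z\big)\,v_\beta.
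\]
Put $\Gamma=\Gamma_{L_c,\epsilon_c}\cdots\Gamma_{L_1,\epsilon_1}$, so that $I=\Gamma(S(1))$. We will compare $\Gamma$ with the monomials
\begin{equation}\label{eq:mu}
\mu_\beta=\prod_{i=1}^c\prod_{k=1}^{L_i\cdot\beta}u_{L_i,k-\epsilon_i},
\end{equation}
which form a multiplicative system $\mu$ by Lemma \ref{lem:restrict}. Let $V_+[z][[q]]$ be the set of elements of $V[z][[q]]$ all of whose coefficients lie in $V_+$.

\begin{prop}\label{prop:factor}
Let $L_1,\dots,L_c$ be any nef line bundles. For each $\sigma\in V_+$ there is an element $R(\sigma)\in V_+[z][[q]]$ with
\[
\Gamma(S\sigma)=S^\mu R(\sigma).
\]
\end{prop}

We prove this in Section \ref{sec:factor}, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assign the degrees
\begin{equation}\label{eq:grading}
\deg z=1,\qquad\deg q^\beta=\Big(c_1(X)-\sum L_i\Big)\cdot\beta.
\end{equation}
Then $I$ and $S^\mu$ are homogeneous of degree $0$, and hence so is $R(1)=(S^\mu)^{-1}I$. In the Calabi--Yau case every $q^\beta$ has degree $0$. The only elements of $V[z]$ of degree $0$ are the scalars. So $R(1)$ is a scalar power series, and its coefficients are non-negative by Proposition \ref{prop:factor}. Now
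\[
I=R(1)\cdot S^\mu(1)=R(1)\cdot\big(1+z^{-1}W^\mu(1)+O(z^{-2})\big).
\]
Comparing coefficients of $z^0$ gives $\phi_0=R(1)$. Comparing coefficients of $z^{-1}$ then gives
\begin{equation}\label{eq:formula}
\sum_{j=1}^\rho\frac{\phi_j}{\phi_0}\,H_j=W^\mu(1)=\sum_{\beta\ne0}q^\beta\,\ev_{1*}(\mu_\beta).
\end{equation}
By Proposition \ref{prop:positive}, each $\ev_{1*}(\mu_\beta)$ is a non-negative combination of the $H_j$.
\end{proof}

\subsection{Proof of the factorization}\label{sec:factor}

For a nef line bundle $L$, let $\theta_L$ be the derivation with $\theta_Lq^\beta=(L\cdot\beta)q^\beta$, and let $\nabla_L=L+z\theta_L$. For a multiplicative system $m$, consider the cone
\[
\cC^m=S^m\big(V_+[z][[q]]\big).
\]
It is closed under $q$-adically convergent sums, and under multiplication by $z$, by $q^\gamma$ and by non-negative real numbers.

\begin{lem}\label{lem:ODE}
We have $\nabla_LS^m=S^m\circ(L+\theta_LW^m)$. Consequently $\nabla_L$ preserves $\cC^m$.
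\end{lem}

\begin{proof}
The constant terms agree. Let $\beta\ne0$ and $d=L\cdot\beta$. By \eqref{eq:LP1},
\[
\ev_1^*L+dz=\ev_2^*L+d(z-\psi_1)+\sum(L\cdot\gamma)D_{\alpha,\gamma}.
\]
Multiply by $m_\beta/(z-\psi_1)$ and apply $[\,\cdot\,]_\beta$. By \eqref{eq:split} we obtain
\[
(L+dz)\,S^m_\beta=S^m_\beta\circ L+d\,[m_\beta]_\beta+\sum(L\cdot\gamma)\,S^m_\alpha\circ[m_\gamma]_\gamma.
\]
This is the coefficient of $q^\beta$ in the stated identity. For $v\in V_+[z][[q]]$ it follows that
\[
\nabla_L(S^mv)=S^m\big(Lv+(\theta_LW^m)v+z\theta_Lv\big).
\]
The right side lies in $\cC^m$, by Proposition \ref{prop:positive} and because $L$ is nef.
\end{proof}

We now add one line bundle at a time. Fix a multiplicative system $m$, a nef line bundle $L$, and $\epsilon\in[0,1)$. For $0\le k\le L\cdot\beta$ put
\[
m_\beta^{(k)}=m_\beta\prod_{j=1}^ku_{L,j-\epsilon},\qquad B_\beta^{(k)}=\big[m_\beta^{(k)}\big]_\beta,\qquad n_\beta=m_\beta^{(L\cdot\beta)}.
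\]
The endomorphisms $B_\beta^{(k)}$ are positive by Proposition \ref{prop:positive}. The collection $n$ is a multiplicative system by Lemma \ref{lem:restrict}.

\begin{lem}\label{lem:telescope}
For every $\sigma\in V$,
\[
\Gamma_{L,\epsilon}(S^m\sigma)=S^n\sigma+\sum_{\gamma\ne0}q^\gamma\sum_{i=1}^{L\cdot\gamma}(i-\epsilon)
\prod_{j=i+1}^{L\cdot\gamma}\big(\nabla_L+(j-\epsilon)z\big)\Big(S^nB_\gamma^{(i-1)}\sigma\Big).
\]
\end{lem}

\begin{proof}
The constant terms agree. Fix $\beta\ne0$, let $d=L\cdot\beta$, and put
\[
T_k=\Big[\frac{m_\beta^{(k)}}{z-\psi_1}\Big]_\beta\qquad(0\le k\le d).
\]
Thus $T_0=S^m_\beta$ and $T_d=S^n_\beta$. Let $1\le k\le d$ and $t=k-\epsilon$. The definition \eqref{eq:u} can be rewritten as
\begin{equation}\label{eq:trade}
\ev_1^*L+tz=u_{L,t}+t(z-\psi_1)+\sum(t-L\cdot\alpha)_+D_{\alpha,\gamma}.
\end{equation}
Since $k-1<t\le k$, the divisor $D_{\alpha,\gamma}$ occurs here exactly when $a=L\cdot\alpha$ satisfies $a\le k-1$. For such a divisor, Lemma \ref{lem:restrict} gives
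\[
\iota_{\alpha,\gamma}^*m_\beta^{(k-1)}=n_\alpha\boxtimes m_\gamma^{(k-1-a)}.
\]
Multiply \eqref{eq:trade} by $m_\beta^{(k-1)}/(z-\psi_1)$ and use \eqref{eq:split}. The result is
\begin{equation}\label{eq:step}
\big(L+(k-\epsilon)z\big)T_{k-1}=T_k+\sum_{\substack{\alpha+\gamma=\beta\\ a=L\cdot\alpha\le k-1}}(k-a-\epsilon)\,S^n_\alpha\circ B_\gamma^{(k-1-a)}.
\end{equation}
In this sum we allow $\alpha=0$. That term, with $S^n_0=1$, comes from the summand $t(z-\psi_1)$ of \eqref{eq:trade}.

Multiply \eqref{eq:step} on the left by $\prod_{j=k+1}^d(L+(j-\epsilon)z)$ and sum over $k=1,\dots,d$. The intermediate $T_k$ cancel. Setting $i=k-a$, which runs from $1$ to $d-a=L\cdot\gamma$, we find
\[
\prod_{k=1}^d\big(L+(k-\epsilon)z\big)S^m_\beta
=S^n_\beta+\sum_{\alpha+\gamma=\beta}\sum_{i=1}^{L\cdot\gamma}(i-\epsilon)
\prod_{j=i+1}^{L\cdot\gamma}\big(L+(L\cdot\alpha)z+(j-\epsilon)z\big)\,S^n_\alpha\circ B_\gamma^{(i-1)},
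\]
again with $\alpha=0$ allowed. On the coefficient of $q^\alpha$, the operator $\nabla_L$ acts as $L+(L\cdot\alpha)z$. So this is the coefficient of $q^\beta$ in the stated identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
By Lemmas \ref{lem:ODE} and \ref{lem:telescope}, we have $\Gamma_{L,\epsilon}(S^m\sigma)\in\cC^n$ for every $\sigma\in V_+$. The operator $\Gamma_{L,\epsilon}$ commutes with $z$, and its definition gives
\[
\Gamma_{L,\epsilon}(q^\gamma f)=q^\gamma\prod_{k=1}^{L\cdot\gamma}\big(\nabla_L+(k-\epsilon)z\big)\,\Gamma_{L,\epsilon}(f).
\]
Every element of $\cC^m$ is a $q$-adically convergent sum of terms $q^\gamma z^kS^m\sigma$ with $\sigma\in V_+$. A second application of Lemma \ref{lem:ODE} therefore shows that $\Gamma_{L,\epsilon}(\cC^m)\subset\cC^n$.

Start with the system $m_\beta=1$ and apply this inclusion to $L_1,\dots,L_c$ in turn. The last system obtained is $\mu$, so $\Gamma(S\sigma)\in\cC^\mu$.
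\end{proof}

\subsection{Proof of Corollary \ref{cor:A}}

We have $\phi_j=\phi_0\cdot(\phi_j/\phi_0)$, where both factors have non-negative coefficients and $\phi_0(0)=1$. So the coefficients of $\phi_j/\phi_0$ lie between $0$ and those of $\phi_j$. This proves (1).

For (2), write $H=H_1$, $l=l_1$ and $L_i=a_iH$, and take all $\epsilon_i=0$. By \eqref{eq:formula} we have $[\mu_{dl}]_{dl}(1)=(t_d/d)H$. Let $\alpha=dl$, $\gamma=el$, $\beta=\alpha+\gamma$ and $a=a_1$. Apply \eqref{eq:recursion} to $\mu_\beta$, removing the factor $u_{L_1,ad}$. All terms are positive, so we may discard every term except that of $(\alpha,\gamma)$. Its coefficient is $g_{a(d+e)}(ad,ad)=ade/(d+e)$. Hence
\[
\frac{t_{d+e}}{d+e}\,H-\frac{ade}{d+e}\,[\mu'_\alpha]_\alpha\Big(\frac{t_e}{e}H\Big)\in V_+,
\]
where $\mu'_\alpha$ is $\mu_\alpha$ with the factor $u_{L_1,ad}$ omitted. On $\Mb_\alpha$ that factor equals $a\,\ev_2^*H$. Therefore $a\,[\mu'_\alpha]_\alpha(H)=(t_d/d)H$, and $t_{d+e}\ge t_dt_e$ follows.

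It remains to show that $t_1>0$. Let $N=\dim X$ and $r=\sum a_i=c_1(X)\cdot l$. The space $\Mb_l$ is the smooth projective variety of two-pointed lines in $X$. It has dimension $N+r-1$ and carries no divisors $D_{\alpha,\gamma}$. Put $x=\ev_1^*H$ and $y=\ev_2^*H$. By Lemma \ref{lem:convex},
\[
t_1\int_XH^N=\int_{\Mb_l}x^{N-1}\prod_{i=1}^c\prod_{k=1}^{a_i}\big((a_i-k)x+ky\big).
\]
The classes $x$ and $y$ are nef, so all their intersection numbers are non-negative. Fix a component of $\Mb_l$, and let $s_i$ be the integral of $x^{N+r-1-i}y^i$ over it. Two distinct points lie on at most one line. So $\ev_2$ is generically injective on the $(r-1)$-dimensional fibres of $\ev_1$, which gives $r-1\le N$ and $s_{r-1}>0$. Exchanging the markings gives $s_N>0$. The Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz} then give $s_i>0$ for $r-1\le i\le N$.

If $r\le N$, the term $y^r$ of the product contributes a positive multiple of $s_r$. If $r=N+1$, then some $a_i\ge2$ because $c\le N$, and the term $xy^{r-1}$ contributes a positive multiple of $s_{r-1}$. In both cases $t_1>0$. \qed

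\section{Proof of Theorem \ref{thm:B}}

In this section all $\epsilon_i$ are zero. We identify $W^\mu$ with the generating function of the two-point invariants of $Y$, up to a scalar.

\subsection{The quantum Lefschetz theorem}

Nef line bundles on $X$ are globally generated. So the spaces $\bigoplus_iH^0(C,f^*L_i)$ form a vector bundle $E$ on $\Mb_{0,n}(X,\beta)$, and evaluation at the first marked point is surjective. Let $E'$ be its kernel. By \cite{KKP}, the virtual class of $Y$ pushes forward to the Euler class $e(E)=\ev_1^*(L_1\cdots L_c)\cdot e(E')$. Hence
\begin{equation}\label{eq:KKP}
\langle\sigma,\sigma'\rangle^Y_\beta=\int_X[e(E')]_\beta(\sigma)\cdot\sigma'\cdot L_1\cdots L_c.
\end{equation}

Let $\lambda$ be the equivariant parameter for the action that scales the fibres, and let $e_\lambda$ be the equivariant Euler class. For $\tau\in V(\lambda)[[q]]$ without constant term, the fundamental solution of the twisted theory is
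\[
S^{\tw}(\tau)\,\sigma=\sigma+\sum_{(n,\beta)\ne(0,0)}\frac{q^\beta}{n!}\,
\ev_{1*}\left(\frac{e_\lambda(E')\cdot\ev_2^*\sigma\cdot\prod_{j=3}^{n+2}\ev_j^*\tau}{z-\psi_1}\right),
\]
where the pushforward is from $\Mb_{0,n+2}(X,\beta)$. The string equation gives
\begin{equation}\label{eq:string}
S^\tw(\tau)\,1=1+z^{-1}\tau+O(z^{-2}),\qquad
S^\tw(\tau)=e^{\tau/z}S^\tw(0)\quad\text{if $\tau$ is a scalar.}
\end{equation}
Let $\Gamma^\lambda$ be defined like $\Gamma$, with each factor $L_i+kz$ replaced by $\lambda+L_i+kz$.

\begin{thm}[Coates--Givental, Theorem 2 of \cite{CG}]\label{thm:CG}
There exist $\tau\in V(\lambda)[[q]]$ without constant term and $R^\lambda\in\End(V)(\lambda)[z][[q]]$ such that
\[
\Gamma^\lambda(S\sigma)=S^\tw(\tau)\,R^\lambda\sigma\qquad\text{for all }\sigma\in V.
\]
\end{thm}

In \cite{CG} the theorem is phrased as follows: $\Gamma^\lambda$ takes the big $J$-function $J_X(\mathbf t)$, $\mathbf t\in V$, to a family of points on the Lagrangian cone of the twisted theory. The derivative of this family at $\mathbf t=0$ in the direction $\sigma$ is $\Gamma^\lambda(S\sigma)$. These derivatives all lie in one tangent space of the cone, and each tangent space is the image of the series polynomial in $z$ under some $S^\tw(\tau)$. This gives the form above; see also \cite{Iri}.

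\subsection{Comparison with the factorization}

Let $F$ be a power series in $q$ with constant term $1$, whose coefficients are matrix Laurent polynomials in $z$. Then $F$ has a unique factorization $F=F_-F_+$ in which both factors have constant term $1$, the series $F_--1$ involves only negative powers of $z$, and $F_+$ involves only non-negative powers. Indeed, the coefficient of $q^\beta$ in $F=F_-F_+$ expresses $(F_-)_\beta+(F_+)_\beta$ through $F_\beta$ and earlier coefficients.

Apply this to the endomorphism $F\sigma=\Gamma^\lambda(S\sigma)$. Its coefficients are polynomial in $\lambda$. It is homogeneous of degree $0$ for the grading \eqref{eq:grading}, with $\deg\lambda=1$. By the recursion just described, $F_-$ and $F_+$ have the same two properties. By uniqueness, Theorem \ref{thm:CG} and Proposition \ref{prop:factor} give
\[
F_-=S^\tw(\tau)\qquad\text{and}\qquad F_-|_{\lambda=0}=S^\mu.
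\]

By \eqref{eq:string}, $\tau$ is the coefficient of $z^{-1}$ in $F_-(1)$. So it lies in $V[\lambda][[q]]$ and is homogeneous of degree $1$. For Fano data we have $\deg q^\beta\ge1$ for all $\beta\ne0$. It follows that
\[
\tau=\sum_{\deg q^\beta=1}\tau_\beta\,q^\beta,\qquad\tau_\beta\in\R,
\]
is a scalar. By \eqref{eq:string} again, $S^\mu=e^{\tau/z}S^\tw(0)|_{\lambda=0}$. The coefficient of $z^{-1}$ in this identity is
\[
W^\mu=\tau+\sum_{\beta\ne0}q^\beta[e(E')]_\beta.
\]

Suppose that $\deg q^\beta\ge2$. Then $[e(E')]_\beta=[\mu_\beta]_\beta$, which is positive by Proposition \ref{prop:positive}. The integrand in \eqref{eq:KKP} is then a product of elements of $V_+$, so the invariant is non-negative.

Suppose finally that $\deg q^\beta=1$. Then $\beta=l_j$ for some $j$. A curve $C$ of this class is a smooth rational curve on which $H_j$ has degree $1$ and the other $H_k$ have degree $0$. A base-point-free linear system of degree at most $1$ on $\PP^1$ is complete. Taking products of sections, we see that $H^0(X,L_i)\to H^0(C,L_i)$ is surjective for every $i$. So $E$ is a globally generated bundle on the projective variety $\Mb_\beta$. By Kleiman transversality, $\ev_1^*\sigma'\cdot\ev_2^*\sigma$ is represented by an effective cycle. The Euler class of a globally generated bundle has non-negative degree on such a cycle \cite[Example 12.1.7]{Ful}. This completes the proof of Theorem \ref{thm:B}. \qed

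\appendix

\section{A check by hand}

We recompute the first two coefficients of $\phi_1/\phi_0$ in \eqref{eq:numbers} from \eqref{eq:formula}. The computation does not use \eqref{eq:HV}, and it is not needed for the proofs.

The Schubert classes of $\Gr(2,7)$ are $\sigma_{a,b}$ with $5\ge a\ge b\ge0$, and multiplication by $H$ adds one box in all possible ways. Let $M=[1]_l$. The quantum Chevalley formula says that $M\sigma_{5,b}=\sigma_{b-1,0}$ for $b\ge1$, that $M$ kills the other Schubert classes, and that $[1]_{2l}=0$. The coefficient of $\sigma_{5,b}$ in $H^{5+b}$ is $14,28,42,42$ for $b=2,3,4,5$.

Put $x=\ev_1^*H$ and $y=\ev_2^*H$. In degree one $\mu_l=y^7$, so
\[
\ev_{1*}(\mu_l)=M(H^7)=14H.
\]

In degree two $\mu_{2l}=u^7y^7$, where $u=u_{H,1}=\frac12(x+y+D)$ and $D=D_{l,l}$. We have
\[
u^7=\Big(\frac{x+y}{2}\Big)^7+\frac D2\sum_{j=0}^6\Big(\frac{x+y}{2}\Big)^ju^{6-j}.
\]
The first term contributes nothing, since $[1]_{2l}=0$. On $D$ the class $u$ is $H$ evaluated at the node. Therefore
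\[
\ev_{1*}(\mu_{2l})=\frac12\sum_{j=0}^6\sum_{i=0}^j2^{-j}\binom ji\,H^iMH^{6-j}MH^{7+j-i}(1).
\]
Only $i=0$ and $i=1$ contribute, for degree reasons. The corresponding parts of the double sum are $H$ times
\begin{align*}
14\cdot14+\frac{28\cdot10}{2}+\frac{42\cdot6}{4}+\frac{42\cdot3}{8}&=\frac{1659}{4}&&(i=0),\\
\frac{14\cdot5}{2}+\frac{2\cdot28\cdot4}{4}+\frac{3\cdot42\cdot3}{8}+\frac{4\cdot42\cdot2}{16}&=\frac{637}{4}&&(i=1).
\end{align*}
Their sum is $574$. So $\ev_{1*}(\mu_{2l})=287H$, in agreement with \eqref{eq:numbers}.

\end{document}
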